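# Validity of Spatial Deformation for Nonstationary Matérn Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

Spatial deformation treats a nonstationary process as a stationary process on a deformed space, often of higher dimension. We determine when this gives asymptotically optimal kriging for nonstationary Matérn processes with smoothly varying parameters in dimension $d\ge2$. If the smoothness varies, no continuous deformation into any finite dimension works, whatever stationary covariance is used. If the smoothness $\nu$ is constant, an optimal isotropic model exists. Its deformation must be an isometric embedding, of Sobolev order $\nu+d/2$, of a metric formed from the local parameters, and for $\nu>1$ every such embedding works. In the plane this leads to a sharp threshold: one extra dimension suffices for every process of smoothness $\nu$ if and only if $\nu<1$. Three extra dimensions always suffice, and even give a Gaussian law equivalent to the true one.

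## 1 Introduction

The range, orientation and roughness of spatial dependence often change across a study region. Three constructions are widely used to describe this. Kernel convolution (Higdon, 1998; Stein, 2005; Paciorek and Schervish, 2006) and stochastic partial differential equations (Lindgren, Rue and Lindström, 2011) let the local parameters vary directly. Spatial deformation (Sampson and Guttorp, 1992) moves the sites so that a single isotropic model applies.

Deformation within the original dimension is restrictive, and Perrin and Senoussi (2000) described the smooth correlations that it represents exactly. Anderes and Stein (2008) and Anderes and Chatterjee (2009) estimated a planar deformation from one realization, assuming that one exists. For more flexibility, Bornn, Shaddick and Zidek (2012) added dimensions, motivated by an embedding of Perrin and Meiring (2003) that does not provide isotropy. Qadir, Sun and Kurtek (2019) built a higher-dimensional deformed space by aligning regional variograms, with the aim of removing differences in both range and smoothness.

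These methods raise two questions. Which processes can be kriged correctly after a deformation, and how many dimensions are needed? The link with Riemannian metrics is known from the differential equation approach (Lindgren, Rue and Lindström, 2011; Hildeman, Bolin and Rychlik, 2021). Lindgren, Bolin and Rue (2022) note that an intrinsic model on a surface differs from a deformation model, which uses straight-line distances, and that the embedding space may have to be much larger than $\mathbb R^3$. Kirchner and Bolin (2022) gave an operator criterion for optimal kriging with a wrong covariance. To our knowledge, it has not been determined which deformations meet it.

Here we address both questions for the nonstationary Matérn family. Varying smoothness can never be removed by a deformation, while varying range and anisotropy always can. In the plane, one extra dimension is always enough exactly when the process is not mean square differentiable. The negative results assume nothing about the deformation beyond continuity, and no parametric form for the stationary covariance.

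Section 2 states the results, Section 3 applies them to variogram alignment, and Section 4 discusses their limits. All proofs are in the Supplementary Materials.

## 2 Methodology

### 2.1 Nonstationary Matérn Processes and Optimal Kriging

Let $\mathcal G=[0,1]^d$ with $d\ge2$, and put
$$M_\nu(q)=\int_0^\infty e^{-q/t-t}\,t^{\nu-1}\,dt .$$
Then $M_\nu(|h|^2)$ is a Matérn covariance of smoothness $\nu$. Let $\tau>0$, $\nu>0$ and a positive definite matrix $\Sigma$ be smooth functions on a neighborhood of $\mathcal G$. The true process $X$ is centered Gaussian, with the covariance of Stein (2005) and Paciorek and Schervish (2006):
$$K(x,y)=\tau(x)\tau(y)\,\frac{|\Sigma(x)|^{1/4}|\Sigma(y)|^{1/4}}{|\bar\Sigma|^{1/2}}\,M_{\bar\nu}(Q),\qquad Q=(x-y)^\top\bar\Sigma^{-1}(x-y).\tag{1}$$
Bars denote the average of the values at $x$ and $y$. The *local metric* is
$$g=\tau^{2/\nu}\,\Sigma^{-1}.$$

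A *deformation model* is a covariance
$$\tilde K(x,y)=C_{\mathcal D}\big(\theta(x)-\theta(y)\big),\tag{2}$$
where $\theta:\mathcal G\to\mathbb R^N$ is continuous and $C_{\mathcal D}$ is a continuous stationary covariance on $\mathbb R^N$. The model is *isotropic* if $C_{\mathcal D}$ is.

For $\lambda=\sum_j a_j\delta_{x_j}$, let $K[\lambda]$ be the variance of $\lambda(X)=\sum_j a_jX(x_j)$. We call $\tilde K$ *comparable* with $K$ if $\tilde K[\lambda]/K[\lambda]$ is bounded above and away from zero.

Given a finite design, let $v$ be the optimal mean squared error for predicting $\lambda(X)$. Let $v^*$ be the true error of the kriging predictor computed from $\tilde K$, and let $\tilde v$ be the kriging variance that $\tilde K$ reports. Following Stein (1999), we call a strictly positive definite $\tilde K$ *asymptotically optimal* if
$$\sup_{\lambda:\,v>0}\Big(\Big|\frac{v^*}{v}-1\Big|+\Big|\frac{\tilde v}{v}-1\Big|\Big)\longrightarrow0$$
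along every sequence of designs whose fill distance tends to zero. Asymptotic optimality implies comparability (Lemma 1), and so does equivalence of the Gaussian laws.

### 2.2 Existence of a Spatial Deformation

#### 2.2.1 Smoothness

**Theorem 1.**

*(a) If any deformation model, in any finite dimension, is comparable with (1), then $\nu$ is constant.*

*(b) If an isotropic deformation model is comparable on each of two cubes with a covariance (1) of constant smoothness, then the two smoothness values are equal.*

A deformation that changed the smoothness would have to be rough. But comparability places $\theta$ in a Sobolev space of order above $d/2$, so $\theta$ is differentiable almost everywhere.

#### 2.2.2 Range and Anisotropy

Now let $\nu$ be constant and put $s=\nu+d/2$. Write $H^s$ for the $L^2$ Sobolev space and $\mathbb B$ for the unit ball.

**Condition 1**: *The map $\theta$ is injective, belongs to $H^s(\mathcal G)$, and satisfies $D\theta^\top D\theta=a\,g$ almost everywhere, for a constant $a>0$.*

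**Condition 2**: *The map $\theta$ has a $C^1$ extension to a neighborhood of $\mathcal G$ such that, for some $\alpha\in(0,1]$, all $x\in\mathcal G$ and all small $r$,*
$$\big\|z\mapsto\theta(x+rz)-\theta(x)-rD\theta(x)z\big\|_{H^s(\mathbb B)}\le Cr^{1+\alpha}.$$

**Theorem 2.**

*(a) The deformation of every asymptotically optimal isotropic model satisfies Condition 1.*

*(b) Under Conditions 1 and 2, the model $M_\nu(|\theta(x)-\theta(y)|^2/a)$ is asymptotically optimal. If $\nu>1$, Condition 1 implies Condition 2, and is therefore necessary and sufficient.*

*(c) If $\theta$ is smooth, satisfies Condition 1, and $d\le3$, then the Gaussian law of this model is equivalent to that of $X$.*

Every smooth metric on $\mathcal G$ has a smooth isometric embedding in some $\mathbb R^N$ (Nash, 1956). Hence **an asymptotically optimal deformation model exists if and only if the smoothness is constant**. In that case, for $d\le3$, a single realization cannot distinguish with certainty between the kernel convolution model and a deformation model.

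#### 2.2.3 Dimension of the Deformed Space

**Theorem 3.** *Let $d=2$ and let $\nu$ be constant.*

*(a) An asymptotically optimal isotropic model with $N=2$ exists only if $g$ has zero Gauss curvature.*

*(b) If $\nu<1$, every covariance (1) has an asymptotically optimal isotropic model with $N=3$.*

*(c) For each $\nu\ge1$, some covariance (1), with constant variance and scalar $\Sigma$, has no asymptotically optimal isotropic model with $N\le3$.*

*(d) For each $\nu$, every covariance (1) has an asymptotically optimal isotropic model with $N=5$ whose law is equivalent to that of $X$.*

Part (b) includes the exponential covariance. It requires more regularity than the $C^1$ embeddings of Nash (1954) and Kuiper (1955) provide. The $C^{1,\alpha}$ embeddings with $\alpha<1/3$ of Cao, Hirsch and Inauen (2025) reach only $\nu<1/3$. We construct the required surfaces in Section S5.

## 3 Application to Variogram Alignment

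Qadir, Sun and Kurtek (2019) allow the Matérn smoothness to differ between subregions. Theorem 1(b) applies to this setting, because it assumes nothing about dependence across subregions. If two regional smoothness values differ, no isotropic model with a deformation continuous in each subregion is asymptotically optimal, however many dimensions are added.

Their simulation uses $\nu=0.6$ and one extra dimension. Theorem 3(b) shows that this dimension suffices for every smoothly varying kernel matrix. Their precipitation analysis uses fifteen dimensions, whereas five suffice for any covariance (1) of constant smoothness. These are existence statements, and we do not claim that multidimensional scaling finds the embedding.

They also suggest multiplying (2) by $\sigma(x)\sigma(y)$. For smooth $\sigma>0$ this amounts to replacing $\tau$ by $\tau/\sigma$, so Theorem 1 still applies. If $\sigma$ is the true standard deviation, Theorem 3 applies to the correlation function. If $\sigma$ is left free, isothermal coordinates make $\sigma^{-2/\nu}g$ Euclidean, and Theorem 2(c) applies with $N=2$. In that case $\sigma$ generally loses its meaning as a standard deviation.

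## 4 Discussion

For the nonstationary Matérn family, the validity of spatial deformation reduces to constant smoothness together with an isometric embedding problem. In the plane, the threshold for one extra dimension is mean square differentiability.

The negative results concern a fixed model and prediction of all linear combinations. They do not rule out good point predictions at a given sample size, or models that change with the design. The positive results require smoothly varying parameters. For $\nu\le1$ there is a gap between Conditions 1 and 2, although it does not affect Theorem 3. For $\nu\ge1$ we do not decide whether the smallest dimension that always suffices is four or five.

# Supplementary Materials

## S1 Preliminary Lemmas

Let $\mathcal H_K$ be the reproducing kernel Hilbert space of $K$, and let $\mathcal L$ be the completion of the finitely supported measures under $K[\cdot]^{1/2}$. We use the inclusion theorem of Aronszajn (1950): $\mathcal H_{\tilde K}\subset\mathcal H_K$ if and only if $\tilde K[\cdot]\le CK[\cdot]$ for some $C$.

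The first lemma is a version, for point designs, of the criterion of Kirchner and Bolin (2022).

**Lemma 1.** *A model is asymptotically optimal if and only if it is comparable with $K$ and $\tilde K-K$ is a compact form on $\mathcal L$.*

*Proof.* Suppose the model is comparable and $\tilde K$ is represented by $I+T$ with $T$ compact. Let $P_n$ project onto the orthogonal complement of the point masses in the $n$th design. Then $P_n\to0$ strongly, so $\|TP_n\|\to0$.

Let $e=P_n\lambda$ and $\tilde e$ be the two kriging errors. Their difference is supported on the design, so it is $K$-orthogonal to $e$ and $\tilde K$-orthogonal to $\tilde e$. Hence
$$c\|\tilde e-e\|^2\le\tilde K[\tilde e-e]=-\langle Te,\tilde e-e\rangle .$$
Thus $\|\tilde e-e\|=o(1)\|e\|$ uniformly in $\lambda$, and both ratios tend to one.

Conversely, suppose the model is optimal. For each $\varepsilon$ there are two disjoint designs on which the conditional covariances satisfy $|\tilde K_{\mathcal S}[\cdot]-K_{\mathcal S}[\cdot]|\le\varepsilon K_{\mathcal S}[\cdot]$. So $\mathcal H_K$ and $\mathcal H_{\tilde K}$ have the same subspace of functions vanishing on either design. By strict positive definiteness, these two subspaces sum to the whole space in each case. This gives comparability. Finally, $\tilde K-K$ is the sum of $\tilde K_{\mathcal S}-K_{\mathcal S}$, which has norm at most $\varepsilon$, and a form of finite rank. ∎

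For $s>d/2$, the space $\mathcal A=H^s(\mathbb B)\otimes H^s(\mathbb B)$ is a Banach algebra. Indeed, the convolution square of $(1+|\xi|^2)^{-s}$ is at most a multiple of that function, and this property passes to tensor products. For a kernel $k$, let $\|k\|_{x,y,\ell}$ be the norm in $\mathcal A$ of $(z,z')\mapsto k(x+\ell z,y+\ell z')$.

**Lemma 2.** *Let $U$ be a cube and $\ell\le1$. Suppose $\|k\|_{x,y,\ell}\le Ae^{-c|x-y|^2/\ell^2}$ for $x,y\in U$. As a form on $H^s(U)^*$, the kernel $k$ has operator norm at most $CA\ell^{d-2s}$ and Hilbert–Schmidt norm at most $CA\ell^{d/2-2s}$.*

*Proof.* Take a maximal $\ell/4$-separated set $\{x_i\}\subset U$ and a smooth partition of unity $\chi_i$ subordinate to the balls $B(x_i,\ell/2)$. The map
$$J(u_i)_i=\sum_i\chi_i\,u_i\big((\cdot-x_i)/\ell\big)$$
from $\bigoplus_iH^s(\mathbb B)$ to $H^s(U)$ has norm at most $C\ell^{d/2-s}$. This follows from bounded overlap for integer $s$, and by interpolation otherwise. The kernel $k$ is the image under $J\otimes J$ of the matrix of its rescaled pieces. By the Schur test this matrix has operator norm at most $CA$, and its Hilbert–Schmidt norm is at most $CA\ell^{-d/2}$. ∎

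Write $K=\int_0^\infty k_te^{-t}\,dt/t$, where $k_t$ is (1) with $M_{\bar\nu}(Q)$ replaced by $t^{\bar\nu}e^{-Q/t}$. Let $\varphi_{x,t}$ be the normal density with mean $x$ and covariance $t\Sigma(x)/4$, and let $a_t=\tau|\Sigma|^{1/4}t^{\nu/2}$. Then
$$k_t(x,y)=(\pi t)^{d/2}a_t(x)a_t(y)\int\varphi_{x,t}\,\varphi_{y,t}.\tag{S1}$$
In particular, $K$ is strictly positive definite.

Fix an integer $k>\max\nu+2$, and let $\lambda_{x,h}=\sum_{j=0}^k(-1)^{k-j}\binom kj\delta_{x+jh}$ be the $k$th difference.

**Lemma 3.**

*(a) If $U$ is a cube and $d/2<s<d/2+\min_U\nu$, then $\mathcal H_K|_U\subset H^s(U)$.*

*(b) We have $K[\lambda_{x,h}]\le C|h|^{2\nu(x)}$. Moreover, as $r\to0$,*
$$r^{-2\nu(x)}K[\lambda_{x,rv}]\to c_{\nu(x)}\,\big(v^\top g(x)v\big)^{\nu(x)},\qquad c_{\nu}>0.$$

*Proof.* For $t\ge1$, all derivatives of $k_t$ grow at most polynomially in $t$, so this range is harmless.

For $t\le1$, Lemma 2 applies with $\ell=\sqrt t$ and $A=Ct^{\min_U\nu}$. Integrating in $t$ shows that $K$ is bounded on $H^s(U)^*$, which is (a).

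For $t\le1$ we also have
$$k_t[\lambda_{x,h}]\le Ct^{\nu(x)-C|h|}\min(1,|h|^2/t)^k .$$
Integration gives the bound in (b). Substituting $t=r^2u$ and using dominated convergence gives the limit. The constant is positive because the Gaussian kernel is strictly positive definite. ∎

## S2 Proof of Theorem 1

Let $F$ be the spectral measure of $C_{\mathcal D}$, so that $\tilde K[\lambda]=\int|\lambda(e^{i\omega\cdot\theta})|^2dF(\omega)$. Projecting $\theta$ onto the span of the support of $F$ does not change the model. We may therefore assume that this span is $\mathbb R^N$.

**Lemma 4.** *If the model is comparable with $K$ on a cube $U$, and $\mathcal H_K|_U\subset H^s(U)$ with $s>d/2$, then $\theta\in H^s(U)$.*

*Proof.* Fix $x\in U$ and put
$$\Phi(u)=\int_{|\omega|\le R}\omega\,\sin\big(\omega\cdot(u-\theta(x))\big)\,dF(\omega).$$
The components of $\Phi$ lie in the reproducing kernel space of $C_{\mathcal D}$, so $\Phi\circ\theta\in H^s(U)$. The map $\Phi$ is smooth, and its derivative at $\theta(x)$ is $\int_{|\omega|\le R}\omega\omega^\top dF$, which is invertible for large $R$. By continuity, $\theta=\Phi^{-1}\circ(\Phi\circ\theta)$ near $x$. Composition with a smooth map preserves $H^s$. ∎

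We use a standard differentiability fact, in the style of Calderón and Zygmund (1961). If $\theta\in H^s$, $s>d/2$ and $\sigma<s$, then at almost every $x$ there is a polynomial $P$ with
$$\theta(x+h)=P(h)+O(|h|^\sigma).\tag{S2}$$
To see this, lower $s$ slightly so that it is not an integer. By Lebesgue differentiation, the squared Gagliardo seminorm on $B(x,r)$ is $O(r^d)$ for almost every $x$. The Poincaré and Sobolev inequalities then give polynomials of degree below $s$ that are uniformly within $O(r^s)$ of $\theta$ on $B(x,r)$. Telescoping over dyadic $r$ gives $P$. Since $s>d/2\ge1$, the map $\theta$ is in particular differentiable almost everywhere.

Put
$$\beta^*=\sup\Big\{\beta\ge0:\int|\omega|^{2\beta}dF<\infty\Big\},\qquad G(u)=\int|e^{i\omega\cdot u}-1|^{2k}\,dF(\omega).$$
Then $G(u)=O(|u|^{2\alpha})$ whenever $\alpha<\min(\beta^*,k)$.

**Lemma 5.** *Let $\theta\in H^s(U)$ with $s>d/2$, and let $0<\beta<\min(s,k-1)$.*

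*(a) If $\theta(U)$ lies in no affine hyperplane and $\tilde K[\lambda_{x,h}]\le C|h|^{2\beta}$ on $U$, then $\beta^*\ge\beta$.*

*(b) If $\beta^*\ge\beta$, then for almost every $x$ and all $v$,*
$$\tilde K[\lambda_{x,rv}]^{1/2}=G\big(rD\theta(x)v\big)^{1/2}+o(r^\beta).$$

*Proof.* (a) For $0<\alpha<\beta$, put
$$I(\omega)=\iint_{x,\,x+kh\in U}|\lambda_{x,h}(e^{i\omega\cdot\theta})|^2\,|h|^{-d-2\alpha}\,dh\,dx .$$
By hypothesis $\int I\,dF<\infty$. Suppose $|\omega_n|\to\infty$ and $\omega_n/|\omega_n|\to e$. Substituting $h=z/|\omega_n|$ and applying Fatou's lemma gives
$$\liminf_n\frac{I(\omega_n)}{|\omega_n|^{2\alpha}}\ge\int_U\int_{\mathbb R^d}\big|e^{ie\cdot D\theta(x)z}-1\big|^{2k}|z|^{-d-2\alpha}\,dz\,dx .$$
The right side is positive because $e\cdot\theta$ is not constant. Hence $I(\omega)\ge c|\omega|^{2\alpha}$ for large $\omega$, and $\beta^*\ge\alpha$.

(b) Take (S2) with $\max(1,\beta)<\sigma<s$. We estimate the change of $\lambda_{x,rv}(e^{i\omega\cdot\theta})$ in $L^2(F)$ under two replacements.

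First replace $\theta$ by $P$. The change is at most $C(|\omega|r^\sigma)^\alpha$ for any $0<\alpha<\min(1,\beta)$. Choosing $\sigma\alpha>\beta$ makes its norm $o(r^\beta)$.

Next replace $P$ by its affine part. If $|\omega|r\le1$, the leading terms of the $k$th derivatives cancel, and the change is at most $Cr^k(1+|\omega|)^{k-1}$. If $|\omega|r>1$, it is at most $C\min(1,|\omega|r^2)$. Put $\epsilon=\min(1,\beta/2)$ and take $\beta-\epsilon<\alpha<\beta$. Both bounds are at most $Cr^{\epsilon+\alpha}(1+|\omega|)^\alpha$, whose norm is $o(r^\beta)$. ∎

*Proof of Theorem 1.* (a) Suppose $\nu$ is not constant, and choose a small cube $U$ on which $\nabla\nu\ne0$. By Lemmas 3(a) and 4, we may assume $\theta\in H^s(U)$ with $s>\max(d/2,\max_U\nu)$.

Pass to a subcube whose image has an affine hull of minimal dimension, and restrict $C_{\mathcal D}$ to that hull. Now no subcube is mapped into a hyperplane. Lemmas 3(b) and 5(a), applied on small subcubes, give $\beta^*\ge\max_U\nu$.

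By Lemma 5(b), at almost every $x\in U$ we have $\tilde K[\lambda_{x,rv}]=O(r^{2\alpha})$ for every $\alpha<\max_U\nu$. Comparability and Lemma 3(b) force $\nu(x)\ge\max_U\nu$ almost everywhere. This contradicts $\nabla\nu\ne0$.

(b) For isotropic $C_{\mathcal D}$, restriction to a nonzero subspace does not change $\beta^*$. On a cube with smoothness $\nu_i$, Lemma 5(a) gives $\beta^*\ge\nu_i$. If $\beta^*>\nu_i$, then Lemma 5(b), with $\beta$ slightly above $\nu_i$, contradicts Lemma 3(b). So $\nu_1=\beta^*=\nu_2$. ∎

## S3 Proof of Theorem 2

Here $s=\nu+d/2$. We prove (b) first, and rescale $\theta$ so that $a=1$.

*Compactness.* Write (1) as $p^\nu M_\nu(Q)$, where $p=p(x,y)>0$ is smooth and symmetric. Put $q=pQ$ and $\tilde q=|\theta(x)-\theta(y)|^2$. A change of variable gives
$$\tilde K-K=\int_0^\infty j_t\,t^{\nu-1}dt,\qquad j_t=e^{-\tilde q/t-t}-e^{-q/t-t/p}.$$
Moreover, $q=(x-y)^\top g(x)(x-y)+O(|x-y|^3)$.

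Condition 2 and the Sobolev embedding imply that $D\theta$ is $\alpha$-Hölder on $\mathcal G$. As an injective immersion, $\theta$ is bi-Lipschitz.

Let $\ell=\sqrt t$ be small and $n=1+|x-y|/\ell$. In $\mathcal A$,
$$\frac{\theta(x+\ell z)-\theta(y+\ell z')}{\ell}=D\theta(x)\Big(\frac{x-y}\ell+z-z'\Big)+O(\ell^\alpha n^{1+\alpha}).$$
Thus the rescaled functions $\tilde q/t$ and $q/t$ differ by $O(\ell^\alpha n^3)$. Each of them is a constant, of size at least $c(n-1)^2$, plus an element of norm $O(n)$. Using
$$e^{-u}-e^{-u'}=(u'-u)\int_0^1e^{-(1-\varsigma)u-\varsigma u'}d\varsigma$$
in the algebra, we obtain
$$\|j_t\|_{x,y,\ell}\le C\ell^\alpha e^{-c|x-y|^2/\ell^2}.\tag{S3}$$

By Lemma 2, $j_t$ is a Hilbert–Schmidt form on $H^s(\mathcal G)^*$ with operator norm at most $Ct^{\alpha/2-\nu}$. For $t$ bounded away from zero, its Hilbert–Schmidt norm is at most $Ce^{-ct}$. The integral therefore converges in operator norm, and $\tilde K-K$ is compact on $H^s(\mathcal G)^*$.

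*Comparability.* Apply this first to a smooth isometric embedding from Nash's theorem. The Matérn space on $\mathbb R^N$ is $H^{\nu+N/2}$, and its trace on a smooth embedded cube is $H^s$. So that model is bounded and coercive on $H^s(\mathcal G)^*$.

Hence $K$ and $\tilde K$ are nonnegative compact perturbations of a coercive form. Their null spaces are finite dimensional, and each form is coercive if its null space is trivial.

If $K[f]=0$, then (S1) shows that $f$ annihilates $x\mapsto a_t(x)\varphi_{x,t}(u)$ for all $t$ and $u$. Integrate against a test function $\phi(u)$, divide by $t^{\nu/2}$, and let $t\to0$. This gives $f(\tau|\Sigma|^{1/4}\phi)=0$, so $f=0$. In particular, $\mathcal H_K=H^s(\mathcal G)$.

The null space of $\tilde K$ consists of those $f$ that annihilate all polynomials in $\theta$. One inclusion follows from the spectral representation, by differentiating $f(e^{i\omega\cdot\theta})=0$ at $\omega=0$. The other follows by expanding $e^{-\tilde q/t}$ in a power series.

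This null space is thus invariant under multiplication by each coordinate $\theta_j$. If it is nonzero, its complexification contains a common eigenvector $f\neq0$ of these multiplications. By injectivity, $f$ is supported at one point. It is then a combination of derivatives of a point mass, of order at most some $m<\nu$. But $\theta$ is a $C^m$ map and an immersion, so polynomials in $\theta$ have arbitrary derivatives up to order $m$ at that point. Hence $f=0$, a contradiction.

Lemma 1 now gives asymptotic optimality.

If $\nu>1$, extend $\theta$ to $H^s(\mathbb R^d)$, which lies in $C^{1,\alpha}$ for $\alpha<\min(1,\nu-1)$. The remainder in Condition 2 has supremum $O(r^{1+\alpha})$, and its seminorm of order $s$ is $O(r^\nu)$. So Condition 2 holds. This proves (b).

*Part (c).* The function $\tilde q-q$ is smooth, symmetric and $O(|x-y|^3)$. Being even in $x-y$ about the midpoint, it is $O(|x-y|^4)$. So (S3) holds with $\alpha=2$. By Lemma 2, the Hilbert–Schmidt norm of $j_t$ is at most $Ct^{1-d/4-\nu}$. This is integrable against $t^{\nu-1}dt$ near zero when $d\le3$. The Feldman–Hájek theorem gives equivalence.

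*Part (a).* Strict positive definiteness makes $\theta$ injective, and Lemmas 1 and 4 give $\theta\in H^s(\mathcal G)$. Restrict $C_{\mathcal D}$ to the affine hull of $\theta(\mathcal G)$. Lemma 5(a) gives $\beta^*\ge\nu$.

The measures $r^{-\nu}\lambda_{x,rv}$ are bounded in $H^s(\mathcal G)^*$ and tend to zero on smooth functions, so they tend to zero weakly. Since $\tilde K-K$ is compact, the limit in Lemma 3(b) also holds for $\tilde K$. By isotropy $G(u)=G_0(|u|)$, and Lemma 5(b) gives
$$r^{-2\nu}G_0\big(r|D\theta(x)v|\big)\to c_\nu\big(v^\top g(x)v\big)^\nu$$
for almost every $x$ and all $v\neq0$. Thus $D\theta(x)v\ne0$, and
$$\lim_{\rho\to0}\rho^{-2\nu}G_0(\rho)=c_\nu\Big(\frac{v^\top g(x)v}{|D\theta(x)v|^2}\Big)^\nu .$$
The left side depends on neither $x$ nor $v$. This is Condition 1. ∎

## S4 Proof of Theorem 3

(a) By Theorem 2(a), $\theta$ is a Lipschitz injection into the plane with $D\theta^\top D\theta=ag$. A continuous injection has constant local degree, so its Jacobian has one sign almost everywhere. In isothermal coordinates, $\theta$ or its reflection is then a weak solution of the Cauchy–Riemann equations. It is therefore a smooth local isometry, and $g$ is flat.

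(b) Extend $g$ to a torus containing $\mathcal G$. Apply Proposition 1 below and Theorem 2(b).

(c) Take $\tau=1$ and $g=\varrho^2I$. On a disc $U\subset\mathcal G$ with center $o$, let $g$ be the metric of a geodesic disc of radius $1$ in the sphere of radius $4$, in stereographic coordinates. Let $\varrho$ fall to a very small value outside a thin collar around $U$, so that any two points of $\partial U$ are at $g$-distance below $1/2$.

Suppose an optimal isotropic model exists with $N\le3$. After rescaling, Theorem 2(a) gives $\theta\in H^2(\mathcal G,\mathbb R^3)$ with $D\theta^\top D\theta=g$. An $H^2$ isometric immersion into $\mathbb R^3$ of a smooth metric of positive curvature is smooth in the interior (Hornung and Velčić, 2018, Theorem 2.1). So $\theta$ is smooth in $U$.

We conclude by a maximum argument in the manner of Tompkins (1939). Since $\theta$ does not increase $g$-distances, we can translate it so that $|\theta|<1/2$ on $\partial U$ and $|\theta|<3/2$ in $U$. The function
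$$\tfrac12|\theta|^2+\tfrac14\big(1-d_g(\cdot,o)^2\big)$$
is at least $1/4$ at $o$ and below $1/8$ on $\partial U$. It therefore has an interior maximum.

Let $n$ be the unit normal and $\mathrm{II}$ the second fundamental form. The Hessian of $\frac12|\theta|^2$ is $g+(\theta\cdot n)\mathrm{II}$, and that of $d_g^2$ is at most $2g$. At the maximum, $-(\theta\cdot n)\mathrm{II}\ge g/2$. Taking determinants and using the Gauss equation gives $(\theta\cdot n)^2/16\ge1/4$. This contradicts $|\theta|<3/2$.

(d) Every compact smooth Riemannian surface has a smooth isometric embedding in $\mathbb R^5$ (Gromov, 1986, Section 3.2.4). Apply this on the torus, and use Theorem 2(b) and (c). ∎

## S5 Construction of a Deformed Space in Three Dimensions

**Proposition 1.** *Let $g$ be a smooth metric on a two-dimensional torus, and let $0<\nu<1$. There is a $C^1$ isometric embedding into $\mathbb R^3$ that satisfies Condition 2 with $s=1+\nu$.*

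We fold the surface, round the folds, and corrugate each rounded fold along its length. The metric error then remains essentially only near the vertices, and we repeat. The folding adapts a construction of Burago and Zalgaller (1995), and smoothed origami appears in Conti and Maggi (2008). Section S5.3 is a local form of the Nash–Kuiper stage; see Conti, De Lellis and Székelyhidi (2012).

Lengths and derivatives refer to $g$. The *deficit* of $\theta$ is $\Delta(\theta)=g-D\theta^\top D\theta$. Put $p=2-2\nu$ and fix $q>4/p$.

Three small parameters are chosen in the order $\mu,\eta,\varepsilon$. Constants $c,C$ never depend on $\eta$ or $\varepsilon$, and they do not depend on $\mu$ until it is fixed in Section S5.2. The symbol $o(1)$ refers to $\varepsilon\to0$ with $\mu,\eta$ fixed.

Call $(\theta,\delta,\kappa)$ *round* if $\theta$ is $C^2$, $\kappa\ge1/\varepsilon$ is a constant, $\delta$ is a $\kappa$-Lipschitz function with values in $(0,\varepsilon]$, and
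$$|D^2\theta|\le\kappa,\qquad|\Delta(\theta)-\delta^2g|\le\mu\delta^2 .$$

Put $\ell=\mu\delta/\kappa$. Over distances $C\ell$, both $\delta$ and $\ell$ change by a factor $1+O(\mu)$, so we freeze them in local estimates. A *chart* means normal coordinates on a ball of radius $C\ell$. In a chart $g=I+O(\ell^2)$, and two charts differ by a rigid motion up to $O(\ell^3)$. Note that $\ell^2=o(1)\delta^2$.

Integrating along geodesics gives, for points within $C\ell$ of each other,
$$|\theta(x)-\theta(y)|^2=\big(1-\delta^2+O(\mu\delta^2)\big)\,d_g(x,y)^2 .\tag{S4}$$

### S5.1 Folding

For maps written as $(x+\delta^2U,\delta V)\in\mathbb R^2\times\mathbb R$, put
$$\mathcal E(U,V)=-2\operatorname{sym}DU-DV\otimes DV .$$

**Lemma 6.** *For a round triple there is a triangulation with diameters comparable to $\ell$ and angles at least $c$, together with images of its vertices in $\mathbb R^3$, such that in every chart the piecewise affine interpolant $P$ has these properties.*

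*(i) $|P-\theta|\le C\delta\ell$ and $|DP-D\theta|\le C\delta$.*

*(ii) After a rigid motion, $P=(x+\delta^2U,\delta V)$ with $|DU|+|DV|\le C$ and $\mathcal E(U,V)=o(1)$.*

*(iii) At each vertex and for each unit vector $\xi$, the values of $\partial_\xi V$ on some two incident triangles differ by at least $c$.*

*Proof.* *Cells.* Take a maximal set of sites with $d_g(A,A')\ge\min(\ell(A),\ell(A'))$. Move the sites one at a time, by at most $\ell/10$. Keep each at distance at least $c\ell$ from every circle of radius at most $10\ell$ through three sites already moved. This is possible because boundedly many circles are relevant, and each excludes an area $O(c\ell^2)$.

The resulting Delaunay triangles have sides at least $\ell/2$ and circumradius at most $2\ell$. The Voronoi edges have length at least $c\ell$, since otherwise four sites would be nearly cocircular. These margins far exceed the distortion $O(\ell^3)$, so the combinatorial structure is the same in all charts.

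*Vertices.* Map each site $A_i$ to $a_i=\theta(A_i)$. Let $B$ be the point at equal distance $R$ from the three sites of a Delaunay triangle. By (S4), the image triangle has circumradius $R(1-\delta^2/2+O(\mu\delta^2))$. Map $B$ to the point at distance $R$ from all three images, on the positive side of the oriented surface. Its height above the image triangle is $\delta R(1+O(\mu))$.

*Edges.* Consider a Voronoi edge $B_0B_1$ between sites $A_1,A_2$. Lay out the triangles $A_1B_0B_1$ and $A_2B_0B_1$ in the plane with their given side lengths, so that
$$A_{1,2}=(\pm L,0),\qquad B_j=(0,t_j),\qquad t_0<t_1 .$$
This agrees with a chart up to $O(\ell^3)$. Put $h^2=L^2-|a_1-a_2|^2/4$, so that $h=\delta L(1+O(\mu))$.

Identify the plane bisecting $a_1a_2$ with $\mathbb C$. Take the origin at the midpoint, the real axis along the first image triangle in the direction of increasing $t$, and the imaginary axis on the positive side. The image of $B_j$ has squared modulus $t_j^2+h^2$, so it equals $e^{i\vartheta_j}(t_j+ih)$ for some $\vartheta_j$.

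In the frame of its own image triangle, this point is $y+iz$ with
$$y=t_j(1-\delta^2/2)+O(\mu\delta^2\ell),\qquad z=\delta(L^2+t_j^2)^{1/2}(1+O(\mu)).$$
The rotation taking $t_j+ih$ to $y+iz$ has half-angle tangent $(t_j-y)/(z+h)$. The frames of the two triangles differ by an angle $O(\mu\delta)$. Hence
$$\vartheta_j=\delta\phi(t_j)+O(\mu\delta),\qquad\phi(t)=\frac{t}{L+(L^2+t^2)^{1/2}}.$$

Let $\psi(t)=\arg(t+ih)\in(0,\pi)$. We seek $t_0<t_a<t_b<t_1$, with $t_a,t_b$ of the same sign, such that
$$\vartheta_1-\vartheta_0=2\psi(t_a)-2\psi(t_b).\tag{S5}$$
After division by $\delta$, and for $t_a,t_b$ away from zero, this reads
$$\phi(t_1)-\phi(t_0)=2L(1/t_a-1/t_b)+O(\mu).$$
The expression $2L(1/t_a-1/t_b)$ takes every value in $(0,2L/t_0-2L/t_1)$ if $t_0t_1>0$, and every positive value otherwise. Since $0<\phi'(t)<L/t^2$, the left side lies strictly inside this range. The parameters $(L,t_0,t_1)/\ell$ range over a compact set. So for small $\mu$, the intermediate value theorem solves (S5) with $|t_a|$, $|t_b|$ and all three gaps at least $c\ell$.

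Map the point $(0,t)$ to
$$\pi(t)=\begin{cases}e^{i\vartheta_0}(t+ih),&t_0\le t\le t_a,\\ e^{i(\vartheta_0+2\psi(t_a))}(t-ih),&t_a\le t\le t_b,\\ e^{i\vartheta_1}(t+ih),&t_b\le t\le t_1 .\end{cases}$$
By (S5) this path is continuous. It has unit speed, and its squared distance from $a_1$ and $a_2$ is $L^2+t^2$. Joining its three segments to $A_1$ and $A_2$ gives six triangles, each mapped isometrically from the planar layout.

Doing this for every Voronoi edge triangulates the torus, and $DP^\top DP=I+O(\ell^2)$ in every chart. Each vertex image is within $C\delta\ell$ of its image under $\theta$. This proves (i).

*Normal form.* Rotate so that $DP$ is the standard inclusion on one triangle, up to $O(\ell^2)$. By (i), the vertical part of $DP$ is $O(\delta)$. The horizontal part then has symmetric part $I+O(\delta^2)$. Its jumps across edges have rank one, and a rank-one matrix is bounded by a multiple of its symmetric part. A chart contains boundedly many triangles, so the horizontal part is $I+O(\delta^2)$. Expanding $DP^\top DP$ gives (ii).

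*Creases.* Across the Voronoi edge, $DP$ jumps by $2h/L\ge c\delta$. Across the segments joining $A_1$ or $A_2$ to $(0,t_a)$ or $(0,t_b)$, it jumps by at least the jump of $\pi'$. That jump is $2\sin\psi(t_a)$ or $2\sin\psi(t_b)$, and is again at least $c\delta$.

Every vertex lies on two such creases whose lines meet at an angle at least $c$. At a site, use the segments to $t_a$ and $t_b$. At a Voronoi vertex, use two Voronoi edges. At $t_a$ or $t_b$, use the segments to $A_1$ and $A_2$. The jump of $DV$ across a crease is normal to it, which proves (iii). ∎

### S5.2 Rounding

**Lemma 7.** *For a round triple there are a $C^2$ map $\theta'$, a constant $\kappa'=C\kappa/\eta$ and a positive $\kappa'$-Lipschitz function $\delta'\le C\delta$ such that*
$$|\theta'-\theta|+|D\theta'-D\theta|\le C\delta,\qquad|D^2\theta'|\le\kappa',$$
$$c\,\delta'^2g\le\Delta(\theta')\le\delta'^2g,\qquad|D\Delta(\theta')|\le\kappa'\delta'.$$
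*On every triangle $T$ of Lemma 6, $\int_T\delta'^{\,p}\le C\eta^2\int_T\delta^p$.*

*Proof.* Let $r$ be the distance to the nearest vertex, and put
$$m=\big(1+r/(\eta\ell)\big)^{-q}.$$
Since $m\ge c\eta^q$, errors of size $o(1)$ are negligible relative to $m$.

*Width.* For an edge $E$, let $W_E$ consist of the points with $r\ge\eta\ell$ whose distance to $E$ is at most $c_0$ times their distance to its nearer endpoint. For small $c_0$ these sets are disjoint, even after slight enlargement.

Choose a smooth function $w=(1+O(\mu))\eta\ell$ that is constant on each $W_E$ and satisfies
$$|D^jw|\le C\mu\,w\,(w+r)^{-j},\qquad j=1,2 .$$
To construct it, smooth $\eta\ell$ at scale $\ell$. Then interpolate to a constant on each $W_E$, using a cutoff whose $j$th derivatives are $O((w+r)^{-j})$.

*Averaging.* Let $Z\in\mathbb R^2$ have a radial density proportional to $(1+|z|^2)^{-(q+2)/2}$, cut off smoothly between radii $R_0/\eta$ and $2R_0/\eta$, with $R_0$ a large constant. The interpolants in different charts agree up to $O(\ell^3)$. Patch them by a partition of unity into one map $P$, and put
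$$\theta_1(x)=\mathbb E\,P\big(\exp_x(w(x)Z)\big).$$

In a chart, this equals the Euclidean average $\mathbb E\,P(x+w(x)Z)$ up to an error whose $j$th derivatives are $o(\delta^2\ell^{1-j})$, for $j\le2$. Let $U_1,V_1$ be the Euclidean averages of $U,V$. Their first derivatives are bounded, and their second derivatives are $O(1/w)$.

For all maps below, $\Delta=\delta^2(\mathcal E+o(1))$ and $D\Delta=\delta^2(D\mathcal E+o(1/\ell))$. It therefore suffices to estimate $\mathcal E$, and we omit the $o(1)$ terms.

Let $\Gamma(x)$ be the covariance matrix of $DV(x+wZ)$. Where $w$ is constant, Lemma 6(ii) gives $\mathcal E(U_1,V_1)=\Gamma$. Each triangle at the vertex nearest to $x$ contains $x+wZ$ with probability at least $cm$. So Lemma 6(iii) gives
$$\Gamma\ge cm\,I\quad\text{everywhere}.\tag{S6}$$

Outside the sets $W_E$, either $r\le Cw$, or $x+wZ$ leaves the triangle of $x$ only when $|Z|\ge cr/w$. Hence $|\Gamma|\le Cm$ there. The derivative of $V_1$ with respect to the width is
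$$\mathbb E\big[(DV(x+wZ)-DV(x))\cdot Z\big]=O\big(m(w+r)/w\big),$$
and the same bound holds for $U_1$. Multiplying by $Dw$ gives $\mathcal E(U_1,V_1)=\Gamma+O(\mu m)$. Differentiating the density in these averages gives $|D\mathcal E|\le Cm/w$.

We now fix $\mu$ small enough for Lemma 6 and for $cmI\le\mathcal E\le CmI$ to hold outside the sets $W_E$.

*Structure along an edge.* In $W_E$, place $E$ on the first coordinate axis. Tilt the frame by $O(\delta)$ so that $DV=\beta\operatorname{sign}(x_2)e_2$ on the two adjacent triangles, with $|\beta|\le C$. Put
$$f(u)=\mathbb E\operatorname{sign}(u+Z_2),\qquad b=1-f^2,$$
evaluated at $u=x_2/w$. In the relevant range, $b\asymp(1+|u|)^{-q}$ and $|f'|+|b'|+|b''|\le Cb$. Also $b\ge cm$ on $W_E$.

The point $x+wZ$ leaves the two adjacent triangles with probability at most $Cm$. Therefore
$$\Gamma=\beta^2b\,e_2\otimes e_2+\mathcal R,\qquad DV_1=\beta f\,e_2+\mathcal R',$$
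where $\mathcal R,\mathcal R'$ are $O(m)$ and their derivatives are $O(m/w)$. By (S6), $\mathcal R_{11}\ge cm$.

*Corrugation profile.* For small $\iota>0$ there are smooth functions $H,Y$ of $u$ such that
$$2Y'+2fH'+H'^2=b,\tag{S7}$$
$$|H|+|Y|\le C\iota b,\qquad|H'|+|Y'|\le C\sqrt b,\qquad|H''|+|Y''|\le C/\iota .$$
To build them, divide the $u$-axis into intervals of length $l\asymp\iota\sqrt b$. On the interval starting at $u_0$, put $H=Al\,\zeta((u-u_0)/l)$. Here $\zeta$ is a fixed bump supported in $(0,1)$ with $\int\zeta'^2=1$. Integration by parts gives
$$\int(2fH'+H'^2)=A^2l+O(Al^2b).$$
So this integral equals $\int b$ for some $A\asymp\sqrt b$. Define $Y$ by (S7), starting from zero. It returns to zero at the end of each interval, and the bounds follow.

*Corrugation.* Let $\bar m$ be the sum of $(1+|x-x'|^2/w^2)^{-q/2}$ over the two endpoints $x'$ of $E$. Then $\bar m\asymp m$ on $W_E$. For a large constant $M$, put
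$$y=\frac{M\bar m}{\beta^2b},\qquad\chi=(1-y)_+^3,$$
with $\chi=0$ if $\beta=0$. Near $\partial W_E$ we have $b\le Cm$, so $\chi$ vanishes there. Moreover, $|D^j\chi|\le Cy/w^j$ for $j=1,2$.

Define $\theta'$ by adding, in each $W_E$, the term $\chi\beta^2wYe_2$ to $U_1$ and the term $\chi\beta wH$ to $V_1$. By (S7), the new value of $\mathcal E$ is
$$\mathcal R+\beta^2\big[(1-\chi)b+\chi(1-\chi)H'^2\big]e_2\otimes e_2-2\beta\chi H'\operatorname{sym}(\mathcal R'\otimes e_2)+O(\iota Mm).\tag{S8}$$
The last term collects everything containing $D\chi$. Its bound follows from $|H|+|Y|\le C\iota b$ and $\beta^2by=M\bar m$.

Where $\chi=0$, expression (S8) equals $\Gamma$, which lies between $cmI$ and $CMmI$. Where $\chi>0$, we have $y\le1-\chi\le3y$. Hence $|\mathcal E|\le CMm$, and
$$\xi^\top\mathcal E\xi\ge cm\,\xi_1^2+M\bar m\,\xi_2^2-Cm|\xi||\xi_2|-C\iota Mm|\xi|^2 .$$
Fix $M$ large and then $\iota$ small. This gives $cmI\le\mathcal E\le CmI$ throughout.

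Differentiating the terms of (S8), with the bounds on $H,Y,\chi$, gives
$$|D\mathcal E|\le \frac{Cm}{w\sqrt b}\le \frac{C\sqrt m}{w}.$$
The added terms have bounded first derivatives, and their second derivatives are $O(1/w)$.

The lemma follows with $\delta'=C\delta\sqrt m$ and $\kappa'=C\kappa/\eta$. The integral bound holds because $qp/2>2$. ∎

### S5.3 Restoring Roundness

**Lemma 8.** *Let $(\theta',\delta',\kappa')$ be as in Lemma 7, and let $\gamma$ be a small constant. There is a round triple $(\theta'',\gamma\delta',C\kappa')$ with $|\theta''-\theta'|+|D\theta''-D\theta'|\le C\delta'$. The constants may depend on $\gamma$.*

*Proof.* Let $\rho$ be small. Cover the torus by balls of radius $\rho\delta'/\kappa'$, divided into a bounded number of disjoint families. Take a subordinate partition $\sum\chi_i^2=1$ with the usual derivative bounds.

The tensor $\Delta(\theta')-\gamma^2\delta'^2g$ is positive, and it varies by $O(\rho\delta'^2)$ on each ball. Diagonalize it at the centers. Up to $O(\rho\delta'^2)$, it is then a sum of terms $a^2d\xi^2$, two for each ball. Here $\xi$ is a normal coordinate and $a$ is $\chi_i$ times a constant of size $O(\delta')$.

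We add these terms in a bounded number of steps, treating the balls of one family simultaneously. Let $\bar\kappa\ge\kappa'/\rho$ bound the second derivative of the current map $\bar\theta$, and put $\Lambda=\bar\kappa/(\rho\delta')$. Let $n$ be its unit normal, mollified at scale $1/\Lambda$. Let $e$ be $\partial_\xi\bar\theta$ at the center of the ball. Add
$$\frac{\sqrt2\,a}{\Lambda}\sin(\Lambda\xi)\,n-\frac{a^2}{4\Lambda}\sin(2\Lambda\xi)\,e .$$
We have
$$|n\cdot D\bar\theta|\le C\rho\delta',\qquad e\cdot D\bar\theta=d\xi+O(\delta'),\qquad|Dn|+|Da|\le C\bar\kappa .$$
The induced metric therefore increases by
$$\big(2a^2\cos^2\Lambda\xi-a^2\cos2\Lambda\xi\big)d\xi^2+O\big((\rho+\delta')\delta'^2\big),$$
and the first term equals $a^2d\xi^2$. The map and its derivative change by $O(\delta')$, and the new second derivative is at most $C\bar\kappa/\rho$.

Choose $\rho$, and later $\varepsilon$, so that the total error is below $\mu\gamma^2\delta'^2$. ∎

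### S5.4 Proof of Proposition 1

Fix $\gamma$ so that $\gamma\delta'\le\delta/2$. Lemmas 7 and 8 turn a round triple $(\theta_k,\delta_k,\kappa_k)$ into another one, with
$$\delta_{k+1}\le\delta_k/2,\qquad\kappa_{k+1}=\Lambda\kappa_k,\qquad\Lambda=C_1/\eta .$$
On each triangle of stage $k$, we have $\int\delta_{k+1}^p\le C_2\eta^2\int\delta_k^p$. The constants $C_1,C_2$ do not depend on $\eta$. Since $\nu<1$, we can fix $\eta$ so that
$$C_2\eta^2\Lambda^{2\nu}\le\tfrac14,\qquad2^p\Lambda^{-2\nu}\le\tfrac14 .\tag{S9}$$

By the Nash–Kuiper theorem, the torus has a $C^1$ isometric embedding $\theta_*$ in $\mathbb R^3$. Let $\theta_0$ be a sufficiently close smooth approximation of $(1-\varepsilon^2)^{1/2}\theta_*$. Put $\delta_0=\varepsilon$ and take $\kappa_0$ large. This triple is round.

The maps $\theta_k$ converge in $C^1$ to an isometric immersion $\theta$ within $C\varepsilon$ of $\theta_*$. For small $\varepsilon$, it is an embedding.

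It remains to verify Condition 2, and constants may now depend on all the parameters. The increments $v_k=D\theta_{k+1}-D\theta_k$ satisfy $|v_k|\le C\delta_k$ and $|Dv_k|\le C\kappa_{k+1}$. On a ball $B_r$, their Gagliardo seminorms of order $\nu$ therefore satisfy
$$[v_k]_{\nu,B_r}^2\le C\int_{B_r}\int_{\mathbb R^2}\frac{\min(\delta_k(x),\kappa_{k+1}|h|)^2}{|h|^{2+2\nu}}\,dh\,dx\le C\kappa_{k+1}^{2\nu}\int_{B_r}\delta_k^p .$$

Choose $j$ with $1/\kappa_j<r\le1/\kappa_{j-1}$. Triangles of stage $k$ have diameter at most $1/\kappa_k$, and $\sum_{k\ge j}1/\kappa_k\le2r$. Iterating the integral bound gives
$$r^{-2}\int_{B_r}\delta_k^p\le\begin{cases}C\,2^{-jp}(C_2\eta^2)^{k-j},&k\ge j,\\ C\,2^{-kp},&k<j.\end{cases}$$
Also $\kappa_{k+1}r\le\Lambda^{k-j+2}$. By (S9),
$$r^{\nu-1}[v_k]_{\nu,B_r}\le C\,2^{-jp/2}\,2^{-|k-j|}.$$

Summing over $k$ gives $r^{\nu-1}[D\theta]_{\nu,B_r}\le Cr^\alpha$, with $\alpha=p\log2/(2\log\Lambda)$. The oscillation of $D\theta$ on $B_r$ is at most $C\sum_k\min(2^{-k},\kappa_kr)\le Cr^\alpha$. After rescaling $B_r$ to the unit ball, these two bounds are Condition 2. ∎
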